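\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{thme}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lema}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\begin{document}

\title{On the discriminant of the Hecke algebra of level one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an exact formula for the discriminant of the Hecke algebra acting on cusp forms of level one and weight $k$. It involves the Petersson norms of the eigenforms and the value at $k/2$ of the Selberg zeta function of the modular group. We deduce a three-term asymptotic formula for the logarithm of the discriminant. As an application, we show that two eigenforms of weight $k$ are congruent modulo an ideal whose normalized norm is, on geometric average, at least a constant times $k^{12}$.
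\end{abstract}

\maketitle

\section*{Introduction}

Let $k\ge4$ be an even integer and let $S_k$ be the space of cusp forms of weight $k$ for $G=\mathrm{PSL}_2(\Z)$. The object of this paper is the ring $\T_k$ generated by the Hecke operators on $S_k$, and more precisely its discriminant
\[
D_k=\det\big(\operatorname{tr}(t_it_j)\big),
\]
where $(t_i)$ is a $\Z$-basis of $\T_k$. We write $d_k=\dim S_k$ and $\BB_k$ for the set of normalized eigenforms. Empty products and determinants are equal to $1$.

The integer $D_k$ is the product of the discriminants of the coefficient fields, one for each Galois orbit in $\BB_k$, and of the square of the index of $\T_k$ in its normalization. Its prime divisors are the primes modulo which two distinct eigenforms become congruent. One would therefore like to know how large it is.

In weight two and \emph{varying level}, Ullmo (\cite{Ul}) related the discriminant to the Faltings height of $J_0(N)$, whose asymptotic behaviour was later found by Jorgenson and Kramer (\cite{JK}). For \emph{varying weight}, Jochnowitz (\cite{Jo}) and Calegari and Emerton (\cite{CE}) proved lower bounds for the index. The arithmetic Hilbert--Samuel theorem of Berman and Freixas i Montplet (\cite{BF}), together with the intersection number computed by Bost and K\"uhn (\cite{Ku}), gives the logarithm of the Petersson covolume of the lattice of integral cusp forms up to $o(k^2)$. Chinburg, Guignard and Soul\'e (\cite{CGS}) related the successive minima of this lattice to congruences between eigenforms.

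Exact formulas come from arithmetic Riemann--Roch theorems. Freixas i Montplet (\cite{Fr}) proved one in higher weight for groups without elliptic elements. Freixas i Montplet and von Pippich (\cite{FvP}) allowed elliptic elements, for the trivial line bundle; for $G$ their result concerns the derivative at $s=1$ of the Selberg zeta function
\[
Z(s)=\prod_{\{\gamma\}}\prod_{n\ge0}\big(1-e^{-(s+n)\ell(\gamma)}\big),\qquad \re s>1.
\]
Here $\{\gamma\}$ runs over the primitive hyperbolic conjugacy classes of $G$ and $\ell(\gamma)$ is the translation length. Neither theorem covers $S_k$.

Our main theorem treats this case. To state it, put
\[
P_k=\prod_{f\in\BB_k}\int_{G\backslash\hh}|f|^2y^{k-2}\,dx\,dy,\qquad
\Omega_2=\frac{\Gamma(1/4)^4}{16\pi^3},\qquad \Omega_3=\frac{3\,\Gamma(1/3)^6}{32\pi^4}.
\]
Given an even integer $m\ge4$, define $\nu_2\in\{0,1\}$ and $\nu_3\in\{0,1,2\}$ by $m\equiv6\nu_2+4\nu_3\pmod{12}$. For $p\in\{2,3\}$ let $\sigma_p=(p-1-2\nu_p)/2p$, and let $\varepsilon_p(n)$ be $1-1/p$ if $n\equiv\nu_p\pmod p$ and $-1/p$ otherwise. Finally set
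\begin{align*}
R_p(m)={}&\sigma_p\log\frac{\Omega_p^{12}\,\Gamma(m+11)}{\Gamma(m-1)}+\sum_{n=0}^{11}\varepsilon_p(n)\log\Gamma(m+n),\\
R(m)={}&\log(128\pi)-(m+5)\big(24\zeta'(-1)+2\log4\pi\big)+\frac16\sum_{n=m-1}^{m+10}n\log n\\
&-\frac{m+17}{12}\log\Gamma(m+11)+\frac{m+5}{12}\log\Gamma(m-1)+R_2(m)+R_3(m).
\end{align*}

\begin{thme}\label{main}
Write $k=k_0+12a$ with $k_0\in\{4,6,8,10,12,14\}$ and $a\ge0$. Then
\[
D_k=\frac{P_k}{P_{k_0}}\cdot\frac{Z(k_0/2)}{Z(k/2)}\cdot\exp\Big(-\sum_{i=0}^{a-1}R(k_0+12i)\Big).
\]
\end{thme}

The size of the discriminant follows.

\begin{thme}\label{asymp}
As $k\to\infty$ through even integers,
\[
\log D_k=\Big(d_k+\frac12\Big)k\log k+\Big(\zeta'(-1)-\frac18\Big)k^2+O(k\log\log k).
\]
\end{thme}

Since $d_k=k/12+O(1)$, the leading term is $\frac1{12}k^2\log k$. This term and the term in $k^2$ can also be extracted from the Hilbert--Samuel theorem quoted above, by means of Lemma~\ref{gram}. The exact formula, the term of order $k\log k$ and the error term are, to our knowledge, new.

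The proof uses no Arakelov theory. We pass from weight $m$ to weight $m+12$ continuously, multiplying modular forms by the real power $\eta^{2r}$ of Dedekind's function for $0<r\le12$. At $r=0$ the form with constant term $1$ ceases to be cuspidal, and this accounts for the jump in dimension. The logarithmic derivative in $r$ of the Gram determinant is the integral of the reproducing kernel against $\log(y|\eta|^4)$. In Section~\ref{s:classes} we compute it one conjugacy class at a time, as in Selberg's trace formula (\cite{Se}). The computation is close to Zagier's integration of the kernel against an Eisenstein series (\cite{Za}). The family of multiplier systems of $\eta^{2r}$ was studied by Bruggeman (\cite{Br}), and was used by Sarnak (\cite{Sa}) to count closed geodesics.

We apply Theorem~\ref{asymp} to congruences. Let $L$ be a number field containing the coefficients of all forms in $\BB_k$. For $f\ne g$ in $\BB_k$, let $\mathfrak c(f,g)$ be the ideal of $L$ generated by the differences $a_n(f)-a_n(g)$, and put $N(f,g)=\mathrm N(\mathfrak c(f,g))^{1/[L:\Q]}$. This number does not depend on $L$.

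\begin{thme}\label{congr}
The geometric mean of $N(f,g)$ over the pairs $f\neq g$ in $\BB_k$ is at least
\[
(k/C)^{12}\big(1+O(k^{-1}\log k)\big),\qquad C=e^{3/2-12\zeta'(-1)}=32.62\ldots
\]
\end{thme}

\section{Preliminaries on Petersson products}

In this section we express $D_k$ through a Gram determinant and place this determinant in a continuous family. We write $z=x+iy$, $q=e^{2\pi iz}$ and $d\mu=y^{-2}dx\,dy$. We denote by $\FF$ the standard fundamental domain, by $\FF_T$ its part below height $T\ge1$, by $G_\infty$ the stabilizer of $\infty$, and by $\psi$ the logarithmic derivative of $\Gamma$. Complex powers are principal values.

\subsection{Gram determinants and the $\eta$-function}
Let $V_k$ be the determinant of the Petersson product in a $\Z$-basis of the lattice $S_k(\Z)$ of cusp forms with integral coefficients.

\begin{lema}\label{gram}
The operators $T_1,\dots,T_{d_k}$ form a $\Z$-basis of $\T_k$, and
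\[
D_k=\det\big(a_i(f)\big)^2_{i\le d_k,\,f\in\BB_k}=P_k/V_k.
\]
\end{lema}

\begin{proof}
The lattice $S_k(\Z)$ has a basis $(g_j)$ with $a_i(g_j)=\delta_{ij}$ for $i,j\le d_k$ (Miller's basis). The map sending $t$ to $(a_1(tg_j))_j$ embeds $\T_k$ in $\Z^{d_k}$ and takes $T_1,\dots,T_{d_k}$ to the standard basis. This proves the first assertion. Since $\operatorname{tr}(T_iT_j)=\sum_fa_i(f)a_j(f)$, the first equality follows. The second holds because the eigenforms $f=\sum_ia_i(f)g_i$ are pairwise orthogonal and have real coefficients.
\end{proof}

Put
\[
H(z)=\frac{\pi iz}{6}+2\sum_{n\ge1}\log(1-q^n),\qquad \varphi=\log y+2\re H=\log(y|\eta|^4).
\]
Then $e^{12H}=\Delta$ and $\varphi$ is $G$-invariant. The mean of $\varphi$ on the horizontal line of height $y$ is $\log y-\pi y/3$, and on $\FF$ the function $\varphi$ differs from this mean by $O(e^{-2\pi y})$. At the elliptic points $z_2=i$ and $z_3=e^{2\pi i/3}$, the Chowla--Selberg formula gives $\varphi(z_p)=\log\Omega_p$.

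\begin{lema}\label{mean}
Let $A=2-24\zeta'(-1)-2\log4\pi$. As $T\to\infty$,
\[
\int_{\FF_T}\varphi\,d\mu=\frac\pi3(A-\log T)+o(1).
\]
\end{lema}

\begin{proof}
Let $E(z,s)=\sum_{G_\infty\backslash G}\im(\gamma z)^s$. Kronecker's limit formula reads
\[
E(z,s)=\frac3\pi\Big(\frac1{s-1}+A-\varphi(z)\Big)+O(s-1).
\]
Here we have rewritten the usual constant $-2\psi(1)-2\log2-2\zeta'(2)/\zeta(2)$ as $A$ by the functional equation of $\zeta$. The constant term of $E$ is $y^s+\Phi(s)y^{1-s}$, where $\Phi$ has a simple pole at $s=1$. Green's formula gives
\[
\int_{\FF_T}E(z,s)\,d\mu=\frac{T^{s-1}}{s-1}-\Phi(s)\frac{T^{-s}}{s}.
\]
We compare the constant terms of the Laurent expansions at $s=1$ and use $\mu(\FF)=\pi/3$.
\end{proof}

\subsection{Variation of the weight}
From now on, until the end of the proof of Theorem~\ref{main}, we fix an even integer $m\ge4$. For $0<r\le12$ we set
\[
\kappa=m+r,\qquad\lambda=\kappa-1,\qquad\alpha=r/12,\qquad b=\lambda/4\pi.
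\]
We give the space $M_m$ of all modular forms of weight $m$ the inner product
\[
\langle f,g\rangle_r=\int_\FF f\bar g\,y^me^{r\varphi}\,d\mu .
\]
Let $f_1,\dots,f_{d_m}$ be a basis of $S_m(\Z)$, and let $f_0\in M_m$ have integral coefficients and constant term $1$. Put $V(r)=\det(\langle f_i,f_j\rangle_r)_{0\le i,j\le d_m}$. Put also $B=y^me^{r\varphi}\sum|f|^2$, where $f$ runs over an orthonormal basis of $M_m$ for $\langle\,,\rangle_r$.

\begin{prop}\label{variation}
We have $V(12)=V_{m+12}$ and
\[
\lim_{r\to0}\frac{V(r)}{\Gamma(\alpha)^{\lambda}}=\frac{\Gamma(m-1)}{(4\pi)^{m-1}}V_m,
\qquad \frac{V'(r)}{V(r)}=\int_\FF B\varphi\,d\mu.
\]
\end{prop}

\begin{proof}
The forms $\Delta f_i$ are a basis of $S_{m+12}(\Z)$ and $e^{12\varphi}=y^{12}|\Delta|^2$, whence the first assertion.

On $\FF$ we have $|f_0|^2y^me^{r\varphi}=y^\kappa e^{-4\pi\alpha y}(1+O(e^{-2\pi y}))$, uniformly in $r$. Therefore
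\[
\langle f_0,f_0\rangle_r=\Gamma(\lambda)(4\pi\alpha)^{-\lambda}+O(1).
\]
The other entries of the Gram matrix tend to the ordinary Petersson products as $r\to0$. Since $\alpha\Gamma(\alpha)\to1$, the second assertion follows.

For the third, differentiate under the integral sign and use the identity $(\log\det X)'=\operatorname{tr}(X^{-1}X')$.
\end{proof}

We now recall Petersson's expression for $B$ as a Poincar\'e series. Let $\mathcal H$ be the Hilbert space of holomorphic functions $f$ on $\hh$ with $\int_\hh|f|^2y^me^{r\varphi}d\mu<\infty$. The group $G$ acts unitarily on it by $f|\gamma=j(\gamma,z)^{-m}f(\gamma z)$. Multiplication by $e^{rH}$ identifies $\mathcal H$ with the usual Bergman space of weight $\kappa$, so its reproducing kernel is
\[
\mathsf k(z,w)=b\,e^{-rH(z)-r\overline{H(w)}}\Big(\frac{z-\bar w}{2i}\Big)^{-\kappa}.
\]
As $\kappa>2$, the reproducing formula holds for every holomorphic $f$ such that $|f|^2y^me^{r\varphi}$ is bounded, and in particular for $f\in M_m$.

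For fixed $w$, the series $\sum_\gamma\mathsf k(\cdot,w)|\gamma$ converges absolutely and its sum satisfies the same boundedness condition. Since $\alpha\le1$, that condition excludes negative powers of $q$, so the sum lies in $M_m$. By unfolding, it is the reproducing kernel of $M_m$. Restricting to the diagonal we get
\begin{equation}\label{poincare}
B=b\sum_{\gamma\in G}K_\gamma,\qquad
K_\gamma(z)=\frac{e^{r(H(z)-H(\gamma z))}}{j(\gamma,z)^{m}}\Big(\frac{\gamma z-\bar z}{2iy}\Big)^{-\kappa}.
\end{equation}

\begin{lema}\label{kernel}
\begin{enumerate}
\item Let $\tau\in\mathrm{SL}_2(\mathbb R)$ and $h(w)=H(\tau w)-\log j(\tau,w)$. Then $K_\gamma(\tau w)$ is given by the formula in~\eqref{poincare} with $(z,\gamma,H)$ replaced by $(w,\tau^{-1}\gamma\tau,h)$. In particular $K_\gamma(\tau w)=K_{\tau^{-1}\gamma\tau}(w)$ for $\tau\in G$.
\item On $\FF$ we have $\sum_{\gamma\notin G_\infty}\sup_r|K_\gamma(z)|\ll y^{-2}$.
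\end{enumerate}
\end{lema}

\begin{proof}
We have $\varphi(\tau w)=\log\im w+2\re h(w)$. Hence $f\mapsto f|\tau$ is an isometry from $\mathcal H$ onto the space defined with $h$ in place of $H$, and it matches the reproducing kernels. If $\tau\in G$, then $h-H$ is an imaginary constant. This proves (1).

Write $\gamma z=x'+iy'$. Then
\[
|K_\gamma(z)|=\Big(\frac{4yy'}{(x-x')^2+(y+y')^2}\Big)^{\kappa/2}.
\]
The base is at most $1$, so we may replace the exponent by $2$. The sum over a coset $G_\infty\gamma$ is then $O(y'^2/y)$. The sum of $y'^2$ over the non-trivial cosets is $E(z,2)-y^2\ll1/y$. This proves (2).
\end{proof}

\section{Contributions of the conjugacy classes}\label{s:classes}

Inserting~\eqref{poincare} in Proposition~\ref{variation}, we write
\begin{equation}\label{split}
V'(r)/V(r)=I_{\rm par}(r)+I_2(r)+I_3(r)+I_{\rm hyp}(r).
\end{equation}
The four terms collect, respectively, the identity and the parabolic elements, the elements of order $2$, those of order $3$, and the hyperbolic elements.

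Since $\varphi\ll y$ on $\FF$, Lemma~\ref{kernel}(2) shows that the sum over $\gamma\notin G_\infty$ and the integral converge absolutely, with a bound independent of $r$. We may therefore unfold these terms and integrate them in $r$ one by one. By Lemma~\ref{kernel}(1), the class of an elliptic or hyperbolic element $\gamma$ with centralizer $G_\gamma$ contributes $b\int_{G_\gamma\backslash\hh}K_\gamma\varphi\,d\mu$.

\subsection{The identity and the parabolic classes}

\begin{prop}\label{par}
We have $I_{\rm par}(r)=\frac{d}{dr}\big(\lambda\log\Gamma(\alpha)\big)+Q(r)$, where $Q$ is continuous on $[0,12]$ and
\begin{align*}
\int_0^{12}Q\,dr={}&(m+5)(A-2+\log4\pi)-5\log2\pi+\frac16\sum_{n=m-1}^{m+10}n\log n\\
&-\frac{m+17}{12}\log\Gamma(m+11)+\frac{m-7}{12}\log\Gamma(m-1).
\end{align*}
\end{prop}

\begin{proof}
By the Lipschitz summation formula, the part of $B$ coming from $G_\infty$ is
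\[
B_\infty(y)=b\sum_{n\in\Z}e^{-2\pi in\alpha}\Big(1+\frac n{2iy}\Big)^{-\kappa}
=\frac{y^\kappa}{\Gamma(\lambda)}\sum_{n\ge0}\big(4\pi(n+\alpha)\big)^\lambda e^{-4\pi(n+\alpha)y}.
\]
Thus $B_\infty=b+O(y^\kappa)$ as $y\to0$, and $B_\infty$ decays exponentially at infinity.

Each parabolic element is uniquely of the form $\delta^{-1}\gamma\delta$ with $1\ne\gamma\in G_\infty$ and $\delta\in G_\infty\backslash G$. We truncate at height $T$ the integrals attached to the elements of $G_\infty$, unfold, and integrate in $x$. This gives
\[
I_{\rm par}=\lim_{T\to\infty}\Big(b\int_{\FF_T}\varphi\,d\mu+\int_0^T(B_\infty-b)\Big(\log y-\frac{\pi y}3\Big)\frac{dy}{y^2}\Big).
\]

For $\re s>1$ we have, in terms of the Hurwitz zeta function,
\[
M(s):=\int_0^\infty B_\infty y^{s-2}dy=\frac{\Gamma(\lambda+s)}{\Gamma(\lambda)}(4\pi)^{-s}\zeta(s,\alpha).
\]
The continuation of $M$ to $\re s>1-\kappa$ is
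\[
M(s)=\int_0^T(B_\infty-b)y^{s-2}dy+\frac{b\,T^{s-1}}{s-1}+\int_T^\infty B_\infty y^{s-2}dy.
\]
We take the derivative at $s=0$ and the constant term at $s=1$. Recall that $\zeta(0,\alpha)=\frac12-\alpha$, that $\zeta'(0,\alpha)=\log\Gamma(\alpha)-\frac12\log2\pi$, and that the constant term of $\zeta(s,\alpha)$ at $s=1$ is $-\psi(\alpha)$. Up to $o(1)$ as $T\to\infty$, we obtain
\begin{align*}
\int_0^T(B_\infty-b)\log y\,\frac{dy}{y^2}&=\Big(\frac12-\alpha\Big)\big(\psi(\lambda)-\log4\pi\big)+\log\Gamma(\alpha)-\frac12\log2\pi,\\
\int_0^T(B_\infty-b)\frac{dy}y&=b\big(\psi(\kappa)-\log4\pi-\psi(\alpha)-\log T\big).
\end{align*}

We combine these formulas with Lemma~\ref{mean}, using $\pi b/3=\lambda/12$ and $\psi(\kappa)=\psi(\lambda)+1/\lambda$. The terms in $\log T$ cancel. The terms $\log\Gamma(\alpha)+\lambda\psi(\alpha)/12$ form the derivative of $\lambda\log\Gamma(\alpha)$, and what remains is
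\[
Q=\frac{\lambda(A+\log4\pi)-1}{12}-\frac{\log2\pi}2-\Big(\frac12-\alpha\Big)\log4\pi+\Big(\frac12-\alpha-\frac\lambda{12}\Big)\psi(\lambda).
\]
The first three terms have integral $(m+5)(A+\log4\pi)-1-6\log2\pi$ over $[0,12]$. Integrating by parts, we find that the last one has integral
\[
-\frac{m+17}{12}\log\Gamma(m+11)+\frac{m-7}{12}\log\Gamma(m-1)+\frac16\int_{m-1}^{m+11}\log\Gamma(t)\,dt.
\]
We conclude by Raabe's formula $\int_n^{n+1}\log\Gamma=n\log n-n+\frac12\log2\pi$.
\end{proof}

\subsection{The elliptic classes}

\begin{prop}\label{ell}
For $p\in\{2,3\}$ we have $\int_0^{12}I_p\,dr=R_p(m)$.
\end{prop}

\begin{proof}
Put $w=(z-z_p)/(z-\bar z_p)$ and $t=|w|^2$. The classes of order $p$ are represented by the rotations $\gamma:w\mapsto\xi w$ with $\xi^p=1$ and $\xi\ne1$. Their centralizers have order $p$.

There is a nowhere vanishing holomorphic function $u$ on $\hh$ such that $|u|^2y^me^{r\varphi}=(1-t)^\kappa$, namely a constant times $e^{-rH}(z-\bar z_p)^{-\kappa}$. Division by $u$ identifies $\mathcal H$ with the Bergman space of the disc, whose kernel is $b(1-w\overline{w'})^{-\kappa}$. The quotient $(u|\gamma)/u$ is holomorphic of modulus one, hence constant. There is a $G$-invariant form $E_6^{\nu_2}E_4^{\nu_3}\Delta^j$ of weight $m$, and it vanishes to order $\nu_p$ at $z_p$. The constant is therefore $\xi^{-\nu_p}$, and
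\[
K_\gamma=\xi^{-\nu_p}(1-t)^\kappa(1-\xi t)^{-\kappa}.
\]

The function $\varphi-\log(1-t)$ is harmonic, so its mean on each circle centred at $w=0$ is $\log\Omega_p$. The image of $d\mu$ under $t$ is $4\pi(1-t)^{-2}dt$. It follows that $I_p$ is the value at $\varrho=1$ of
\[
\frac\lambda p\sum_{\xi\ne1}\xi^{-\nu_p}\int_0^1\frac{(1-t)^{\kappa-2}}{(1-\varrho\xi t)^{\kappa}}\big(\log\Omega_p+\log(1-t)\big)dt .
\]
This expression is continuous in $(\varrho,r)\in[0,1]\times[0,12]$. For $\varrho<1$, the binomial series and Euler's beta integral turn it into
\[
\sum_{n\ge0}\varepsilon_p(n)\varrho^n\big(\log\Omega_p+\psi(\lambda)-\psi(\kappa+n)\big).
\]
With $g(n)=\log\Gamma(m+n)$, its integral over $r$ is
\[
\log\frac{\Omega_p^{12}\,\Gamma(m+11)}{\Gamma(m-1)}\sum_{n\ge0}\varepsilon_p(n)\varrho^n+\sum_{n\ge0}\varepsilon_p(n)\varrho^n\big(g(n)-g(n+12)\big).
\]

The first series equals $\varrho^{\nu_p}/(1-\varrho^p)-1/(p(1-\varrho))$ and tends to $\sigma_p$ as $\varrho\to1$. Since $\varepsilon_p$ has period dividing $12$, the second series equals
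\[
(1-\varrho^{-12})\sum_{n\ge0}\varepsilon_p(n)\varrho^ng(n)+\varrho^{-12}\sum_{n=0}^{11}\varepsilon_p(n)\varrho^ng(n).
\]
The third differences of $g$ are $O(n^{-2})$, so $(1-X)^3\sum g(n)X^n$ is bounded on the unit disc. Taking $X=\varrho\xi$ with $\xi\neq1$, we see that the infinite sum in the last display stays bounded as $\varrho\to1$. The limit of the second series is therefore $\sum_{n=0}^{11}\varepsilon_p(n)g(n)$.
\end{proof}

\subsection{The hyperbolic classes}

\begin{prop}\label{hyp}
We have $\int_0^{12}I_{\rm hyp}\,dr=\log Z(m/2+6)-\log Z(m/2)$.
\end{prop}

\begin{proof}
Let $\gamma=\gamma_0^n$, with $n\ge1$ and $\gamma_0$ primitive of length $\ell$. Choose $\tau$ such that $\tau^{-1}\gamma_0\tau$ acts as $w\mapsto e^\ell w$, and let $h$ be as in Lemma~\ref{kernel}.

By the invariance of $\varphi$, the holomorphic function $h(e^\ell w)-h(w)$ has real part $-\ell/2$. It is thus a constant $-\ell/2+i\beta$. Since $e^{12H}=\Delta$ has weight $12$, we have $12\beta\in2\pi\Z$. The function $h(w)-(-\frac12+i\beta/\ell)\log w$ is holomorphic and $\ell$-periodic in $\log w$, so its mean along the ray $\arg w=\theta$ does not depend on $\theta$. The mean of $\varphi(\tau w)$ along this ray is therefore $\log\sin\theta-2\beta\theta/\ell$ plus a constant. In the variable $v=\cot\theta$, it is
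\begin{equation}\label{raymean}
-\Big(\frac12+\frac{i\beta}\ell\Big)\log(1+iv)-\Big(\frac12-\frac{i\beta}\ell\Big)\log(1-iv)+\text{constant}.
\end{equation}

We have $d\mu=d\log|w|\,dv$. Writing $c=\cosh(n\ell/2)$ and $s=\sinh(n\ell/2)$, we get from Lemma~\ref{kernel}(1) that
\[
K_\gamma(\tau w)=e^{-irn\beta}(c-isv)^{-\kappa}.
\]
This function of $v$ is holomorphic and $O(|v|^{-\kappa})$ in the upper half-plane. Its integrals over $\mathbb R$ against the last two terms of~\eqref{raymean} therefore vanish. Integrating by parts and taking the residue at $v=i$, we find
\[
\int_{\mathbb R}\frac{\log(1+iv)}{(c-isv)^{\kappa}}\,dv
=-\frac1{i\lambda s}\int_{\mathbb R}\frac{(c-isv)^{-\lambda}}{v-i}\,dv
=-\frac{2\pi e^{-\lambda n\ell/2}}{\lambda s}.
\]
The centralizer of $\gamma$ is generated by $\gamma_0$, so the class of $\gamma$ contributes
\[
\Big(\frac\ell2+i\beta\Big)\frac{e^{-irn\beta-\kappa n\ell/2}}{1-e^{-n\ell}}
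=-\frac d{dr}\,\frac{e^{-irn\beta-\kappa n\ell/2}}{n(1-e^{-n\ell})}.
\]
We integrate over $[0,12]$, noting that $e^{-irn\beta}=1$ at both ends, and sum over $\gamma_0$ and $n$. The result follows from the expansion
\[
\log Z(\kappa/2)=-\sum_{\{\gamma_0\}}\sum_{n\ge1}\frac{e^{-\kappa n\ell/2}}{n(1-e^{-n\ell})}.\qedhere
\]
\end{proof}

\section{The discriminant of $\T_k$}

\noindent{\bf Proof of Theorem~\ref{main}}:
We integrate the derivative of $\log V(r)-\lambda\log\Gamma(\alpha)$ over $(0,12]$. By Proposition~\ref{variation} and~\eqref{split},
\[
\log\frac{V_{m+12}}{V_m}=\log\Gamma(m-1)-(m-1)\log4\pi+\int_0^{12}(Q+I_2+I_3+I_{\rm hyp})\,dr.
\]
Insert Propositions~\ref{par}, \ref{ell} and~\ref{hyp}. Since $6\log4\pi-5\log2\pi=\log(128\pi)$, we obtain
\begin{equation}\label{recursion}
\frac{V_{m+12}}{V_m}=\frac{Z(m/2+6)}{Z(m/2)}\,e^{R(m)}.
\end{equation}
We multiply these identities for $m=k_0,k_0+12,\dots,k-12$ and apply Lemma~\ref{gram}. As $d_{k_0}\le1$, we have $D_{k_0}=1$ and $V_{k_0}=P_{k_0}$. The theorem follows.\qed

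\medskip
The identity~\eqref{recursion} can also be read as a statement about special values.

\begin{cor}
For every even $m\ge4$, the quotient $Z(m/2+6)/Z(m/2)$ is a positive algebraic multiple of
\[
\pi^{2m+9}\,e^{24(m+5)\zeta'(-1)}\,\Omega_2^{-12\sigma_2}\,\Omega_3^{-12\sigma_3}\,P_{m+12}/P_m.
\]
\end{cor}

\begin{proof}
The numbers $D_m$ and $D_{m+12}$ are positive integers. The terms of $R(m)$ that do not appear in the statement are rational multiples of logarithms of integers.
\end{proof}

\begin{rem}
Here are two numerical checks, which play no role in the proofs. For $m=4$ one finds $R(4)\approx-13.0885$ and $\log(Z(8)/Z(2))\approx0.047$. This agrees with the squared Petersson norm $2.169\cdot10^{-6}\approx e^{-13.041}$ of the eigenform of weight $16$. For $m=12$ one finds $R(12)\approx-22.5447$, and the zeta factor is $1$ to four decimal places. With $P_{12}\approx1.0354\cdot10^{-6}$ and $P_{24}\approx1.391\cdot10^{-8}$, Theorem~\ref{main} gives $D_{24}\approx8.30\cdot10^7$. The true value is $2^6\cdot3^2\cdot144169=83041344$.
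\end{rem}

\noindent{\bf Proof of Theorem~\ref{asymp}}:
We have $\sum_{n=0}^{11}\varepsilon_p(n)=0$ and $\sum_{n=0}^{11}n\,\varepsilon_p(n)=-12\sigma_p$, so $R_p(m)=O(1)$. Stirling's formula then gives
\[
R(m)=(A-1)m-\tfrac{13}2\log m+O(1).
\]
Since $Z(s)\to1$ as $s\to+\infty$, we deduce from~\eqref{recursion} that
\begin{equation}\label{volume}
\log V_k=\frac{A-1}{24}k^2-\frac{13}{24}k\log k+O(k).
\end{equation}

By the Rankin--Selberg method, the factor of $P_k$ attached to $f$ is equal to $2\pi^{-1}(4\pi)^{-k}\Gamma(k)L(1,\mathrm{Sym}^2f)$. Moreover
\[
(\log k)^{-1}\ll L(1,\mathrm{Sym}^2f)\ll(\log k)^3,
\]
where the lower bound is due to Goldfeld, Hoffstein and Lieman (see the appendix to~\cite{HL}, and~\cite{LW} for both bounds in the holomorphic case). Hence
\[
\log P_k=\Big(d_k-\frac1{24}\Big)k\log k-\frac{1+\log4\pi}{12}k^2+O(k\log\log k).
\]
We subtract~\eqref{volume}. The coefficient of $k^2$ is
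\[
\frac{1-A}{24}-\frac{1+\log4\pi}{12}=\zeta'(-1)-\frac18,
\]
and Lemma~\ref{gram} completes the proof.\qed

\section{Lower bound for the congruences between eigenforms}

In this section we write $d=d_k$ and assume $d\ge2$.

\begin{lema}\label{pairs}
The integer $D_k$ divides the ideal $\prod_{f\ne g}\mathfrak c(f,g)$, where the product runs over ordered pairs.
\end{lema}

\begin{proof}
Let $v$ be a finite place of $L$ and let $\mathcal O$ be the valuation ring of an algebraic closure of $L_v$. By Lemma~\ref{gram}, the ideal $\mathfrak c(f,g)$ is generated by the differences $a_i(f)-a_i(g)$ with $i\le d$. The residue field of $\mathcal O$ is infinite. We can therefore choose $x_1,\dots,x_d\in\mathcal O$ such that the numbers $t_f=\sum_ix_ia_i(f)$ satisfy $v(t_f-t_g)=v(\mathfrak c(f,g))$ for all $f\neq g$.

The $t_f$ are the eigenvalues of $t=\sum_ix_iT_i\in\T_k\otimes\mathcal O$. The powers $1,t,\dots,t^{d-1}$ are $\mathcal O$-linear combinations of $T_1,\dots,T_d$. Hence the Vandermonde determinant of the $t_f$ is divisible by $\det(a_i(f))$. Squaring, we get $v(D_k)\le\sum_{f\ne g}v(\mathfrak c(f,g))$.
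\end{proof}

\noindent{\bf Proof of Theorem~\ref{congr}}:
Taking norms in Lemma~\ref{pairs}, we see that the geometric mean is at least $D_k^{1/(d(d-1))}$. Since $d(d-1)=k^2/144+O(k)$, Theorem~\ref{asymp} gives
\[
\frac{\log D_k}{d(d-1)}=12\Big(\log k+12\zeta'(-1)-\frac32\Big)+O\Big(\frac{\log k}k\Big),
\]
as required.\qed

\subsection{Final remarks}
Lemma~\ref{gram}, Deligne's bound and Hadamard's inequality give $D_k\le(d!)^{k-1}e^{O(k\log k)}$. By Theorem~\ref{asymp},
\[
D_k=(d!)^{k-1}e^{-\delta k^2+O(k\log k)},\qquad\delta=\frac1{24}-\zeta'(-1)-\frac{\log12}{12}\approx1.2256\cdot10^{-5}.
\]
The elementary upper bound is thus not asymptotically sharp, although it misses the constant very narrowly.

Two questions are left open. Our method compares weights that are congruent modulo $12$, and it does not evaluate the six initial values $Z(k_0/2)$ in Theorem~\ref{main}. It also does not say which primes divide $D_k$. In particular, we do not prove that $D_k$ has a prime factor larger than $k$ for all large $k$.

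\end{document}
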